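\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{itemsep=0pt,topsep=3pt}
\setenumerate[1]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{innermaintheorem}{Theorem}
\newenvironment{maintheorem}[1]
  {\renewcommand\theinnermaintheorem{\ref{#1}}\innermaintheorem}
  {\endinnermaintheorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\q}{\mathbf{q}}

\title{On exceptional cliques and MDS codes over the integers}
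\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An MDS code over \(\Z\) of length \(N\), dimension \(k\) and block size \(n\) consists of \(N\) linear maps \(\Z^{kn}\to\Z^n\), any \(k\) of which together form an isomorphism. For \(k=2\) this is essentially an exceptional clique in \(\Mat_n(\Z)\). For larger \(k\) the known constructions use commutative cliques, and their block size is linear in \(N\). We prove that such codes exist for every block size \(n\geq(k\log_2N)^C\), where \(C\) is an absolute constant. This gives threshold black-box secret sharing with shares exactly as long as the secret, for secrets of length polynomial in the threshold and in the logarithm of the number of players. We also prove that the largest exceptional clique in \(\Hom(\Z^m,\Z^n)\) has exactly \(2^n\) elements for all \(0<m<n\), and we determine the optimal share size of threshold black-box secret sharing to within one group element, for secrets of any length.
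\end{abstract}

\maketitle

\section{Introduction}

A subset of a ring is an \emph{exceptional clique} if any two of its distinct elements differ by a unit. Lenstra \cite{Len77} used such sets to find Euclidean number fields. They entered cryptography through \emph{black-box secret sharing} \cite{DF94}, in which a secret is shared among \(N\) players by integer linear operations that work in every finite abelian group \(G\). Any \(t\) players should learn nothing about the secret, and any \(t+1\) should be able to recover it.

When the secret is a single group element, the optimal share size is almost known. Desmedt and Frankel \cite{DF94} ran Shamir's scheme \cite{Sha79} on a clique in a cyclotomic ring, at a cost of about \(N\) group elements per share. Cramer and Fehr \cite{CF02} lowered this to \(\lfloor\log_2N\rfloor+2\) and proved a nearly matching lower bound, and Cramer, Fehr and Stam \cite{CFS05} reached \(\lceil\log_2N\rceil\); see also \cite{CX20}.

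Boutros, Cascudo, Cramer, van Gent and Xing \cite[Section~13]{BCCGX} ask what can be achieved for a secret in \(G^m\). A share then has at least \(m\) elements. They observe that this minimum is attained for \(t=1\) if \(\Mat_m(\Z)\) contains a clique of size \(N\), and for all \(t\) if the clique is commutative. They construct non-commutative cliques of size \(m^2\) for infinitely many \(m\). The best known family of commutative cliques, due to Leutbecher and Niklasch \cite{LN89}, has size only \(2m+O(1)\). Thus already for \(t=2\), the known schemes with shares as long as the secret need \(m\) to grow linearly with \(N\).

In this work we show that commutativity can be avoided, and that avoiding it gives an exponential gain. The object one really needs is an \emph{MDS code over \(\Z\)} of \emph{length} \(N\), \emph{dimension} \(k\) and \emph{block size} \(n\). This is a family \(A_1,\dotsc,A_N\in\Hom(\Z^{kn},\Z^n)\) such that
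\[(A_x)_{x\in T}\colon\Z^{kn}\longrightarrow(\Z^n)^T\]
is an isomorphism for each \(k\)-element subset \(T\subseteq\{1,\dotsc,N\}\). Our main result is as follows.

\begin{maintheorem}{thm:main}
There is an absolute constant \(C\) such that for all \(2\leq k\leq N\) and all integers \(n\geq(k\log_2N)^C\) there exists an MDS code over \(\Z\) of length \(N\), dimension \(k\) and block size \(n\). Each map \(A_x\) can be computed from \(N,k,n,x\) deterministically in time polynomial in \(n\).
\end{maintheorem}

So for some \(c>0\) and all large \(n\), there are codes of length at least \(2^{n^c}\) in every dimension \(k\leq n^c\). The special case \(k=2\) gives cliques of superpolynomial size in \(\Mat_n(\Z)\), but our interest is in the higher dimensions, which a non-commutative clique does not provide.

We next turn to rectangular matrices. A subset of \(\Hom(\Z^m,\Z^n)\) is called an exceptional clique if the difference of any two distinct elements has a left inverse. Such a clique has at most \(2^n\) elements. Cramer and Damg\aa rd \cite{CD09} found cliques of size \(2^m\) for \(n=2m-1\), and Bartoli and Cascudo \cite{BC24} saved a bounded number of rows. The bound \(2^n\) was shown in \cite[Theorem~12.6]{BCCGX} to be attained if \(n+1\) is a safe prime and \(m\leq n/2\). We settle all non-square cases.

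\begin{maintheorem}{thm:hom}
For all \(0<m<n\), the largest exceptional clique in \(\Hom(\Z^m,\Z^n)\) has exactly \(2^n\) elements.
\end{maintheorem}

The construction behind this theorem also applies to every threshold. Together the two constructions answer the question of \cite{BCCGX} up to one group element in general, and exactly for long secrets. Write \(\nu(N,t,m)\) for the least share size of a \(t\)-threshold black-box scheme for \(N\) players with secrets in \(G^m\).

\begin{maintheorem}{thm:sharing}
There is an absolute constant \(C'\) such that the following holds for all \(1\leq t<N\) and \(m\geq1\), with \(\mu=\max\{m+1,\lceil\log_2N\rceil\}\).
\begin{enumerate}
\item If \(m\geq(2t\log_2N)^{C'}\), then \(\nu(N,t,m)=m\).
\item We have \(\nu(N,t,m)\leq\mu\), and if \(t\leq N-2\), then \(\nu(N,t,m)\geq\mu-1\).
\item If \(m<\lceil\log_2N\rceil\), then \(\nu(N,1,m)=\lceil\log_2N\rceil\).
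\end{enumerate}
\end{maintheorem}

We do not decide whether \(\Mat_n(\Z)\) has cliques of size \(2^n\), or of size \(2^{cn}\), for large \(n\). The exponent \(C\) given by our proof is large, and Theorem~\ref{thm:main} gives nothing new when both \(k\) and \(N-k\) are proportional to \(N\).

The proof of Theorem~\ref{thm:main} rests on a system of linear equations that supplies its own missing part. We start from Shamir's scheme over \(\Z[X]/(X^K)\), evaluated at polynomials with coefficients in \(\{0,1\}\), as in the Toeplitz matrices of \cite{CD09}. This is not an MDS code. It can however be repaired by a correction that depends on the set \(T\) and whose complexity is independent of \(K\). Once repaired, the system can perform a number of multiplications by functions of \(T\) that grows with \(K\). We use these multiplications to compute the correction itself. A second construction, the guarded gates of Section~\ref{sec:guards}, makes this apparently circular plan sound. We express computations by algebraic branching programs in the manner of Valiant \cite{Val79}, and we use hashing modulo small primes as in \cite{FKS84}.

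Theorem~\ref{thm:hom} has a different and shorter proof. It follows the principle of Ekedahl's sieve \cite{Eke91} that a condition of codimension two can be avoided at all primes simultaneously. As in \cite{CF02,CFS05}, the small primes are handled by an order in which they are inert.

The paper is organized as follows. Section~\ref{sec:preliminaries} reduces the construction of a code to that of a square linear system, and Section~\ref{sec:programs} describes the functions of \(T\) that we can compute. Sections~\ref{sec:interpolation} and~\ref{sec:guards} give two ways of multiplying by such functions, which are combined in Section~\ref{sec:codes}. Section~\ref{sec:hom} treats rectangular cliques and is independent of the preceding ones. Section~\ref{sec:crypto} contains the application to secret sharing.

\section{Preliminaries}\label{sec:preliminaries}

An exceptional clique \(\{a_1,\dotsc,a_N\}\subseteq\Mat_n(\Z)\) gives the MDS code \(A_x=(1\ \ a_x)\) of dimension \(2\). Conversely, in a code of dimension \(2\) we may choose coordinates with \(A_N=(0\ \ 1)\). Then \(A_x=(u_x\ \ v_x)\) with \(u_x\) invertible for \(x<N\), and the matrices \(u_x^{-1}v_x\) form a clique. A commutative clique gives a code \(A_x=(1\ \ a_x\ \cdots\ a_x^{k-1})\) of any dimension \(k\leq N\), by the Vandermonde determinant.

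Until the end of Section~\ref{sec:codes} we fix \(2\leq k\leq N\), and \(T\) ranges over the \(k\)-element subsets of \(\{1,\dotsc,N\}\). We write \([X^i]g\) for the coefficient of \(X^i\) in a polynomial \(g\), and \(\lfloor g/X^v\rfloor\) for the quotient of \(g\) on division by \(X^v\).

\begin{definition}
A \emph{system} is a finite list of homogeneous linear equations in finitely many unknowns, whose coefficients are integer-valued functions of \(T\). Its \emph{excess} is the number of equations minus the number of unknowns.

An equation is \emph{public} if its coefficients do not depend on \(T\). A \emph{private family} consists of \(k\) equations \(\lambda_x=0\), one for each \(x\in T\), where \(\lambda_1,\dotsc,\lambda_N\) are integer linear forms that do not depend on \(T\). A system, or its matrix of coefficients, is \emph{local} if it consists of public equations and private families. The number of private families is its \emph{width}.
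\end{definition}

A \emph{solution} of a system always means a solution over some field \(\F\), for some \(T\).

\begin{lemma}\label{lem:system}
Suppose there is a local system of width \(n\geq1\) and excess \(0\) all of whose solutions are zero. Then there is an MDS code over \(\Z\) of length \(N\), dimension \(k\) and block size \(n\).
\end{lemma}
\begin{proof}
For each \(T\) the matrix of the system is square and invertible modulo every prime, hence invertible over \(\Z\). The lattice of integer vectors satisfying the public equations does not depend on \(T\), and the private forms map it isomorphically onto \((\Z^n)^T\). Let \(A_x\) be the restriction to this lattice of the \(n\) forms belonging to \(x\).
\end{proof}

We will reach such a system in several steps of the following kind.

\begin{definition}
A system \(\mathcal{S}'\) \emph{replaces} a system \(\mathcal{S}\) if its unknowns include those of \(\mathcal{S}\) and
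\begin{enumerate}
\item the two systems have the same excess;
\item every solution of \(\mathcal{S}'\) restricts to a solution of \(\mathcal{S}\);
\item a solution of \(\mathcal{S}'\) is zero if its restriction is zero.
\end{enumerate}
\end{definition}

This relation is transitive. Replacing some of the equations of a system, using fresh unknowns, gives a replacement of the whole system.

\section{Feasible functions}\label{sec:programs}

Put \(\ell=\lceil\log_2N\rceil\). We call a quantity \emph{small} if it is at most \((k\ell)^{O(1)}\). All implied constants are absolute. In particular, they are uniform over any family of objects considered at once.

The product of the positive differences of elements of \(T\) is less than \(2^{k^2\ell}\). Hence the elements of \(T\) are distinct modulo at least one of the first \(k^2\ell\) primes. Let \(p(T)\) be the least such prime, and list the elements of \(T\) as \(x_1,\dotsc,x_k\) in increasing order of their least non-negative residues modulo \(p(T)\). Whenever something is indexed by \(T\), we use this order.

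Let \(\mathcal{A}\) be the set of all residue classes modulo the first \(k^2\ell\) primes, and let \(\psi_a\colon\{1,\dotsc,N\}\to\{0,1\}\) be the indicator function of \(a\in\mathcal{A}\). List the products \(\psi_a\psi_b\), for \(a,b\in\mathcal{A}\), as \(\phi_0,\dotsc,\phi_{r-1}\). This list includes every \(\psi_a\), and \(r\) is small. Define
\[f_x=\sum_{i=0}^{r-1}\phi_i(x)X^i,\qquad F_j=f_{x_j},\qquad \phi_i(T)=\sum_{x\in T}\phi_i(x).\]
The polynomials \(F_1,\dotsc,F_k\) are distinct and have coefficients in \(\{0,1\}\). We call the functions \(\phi_i(T)\) the \emph{counts}.

\begin{definition}
Let \(M\) be an integer matrix depending on \(T\). A \emph{program of size \(S\)} for \(M\) is an identity
\[M=B(1-\Lambda)^{-1}A,\qquad\Lambda=\Lambda_*+\sum_{i=0}^{r-1}\phi_i(T)\Lambda_i,\]
valid for all \(T\), in which \(A,B,\Lambda_*,\Lambda_i\) are constant integer matrices and \(\Lambda_*,\Lambda_i\) are strictly lower triangular of size \(S\times S\). We call \(M\) \emph{feasible} if its dimensions are small and it has a program of small size. In that case we also call the equations \(Mz=0\) feasible.
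\end{definition}

A constant matrix with \(S\) rows has a program of size \(S\), and a count has a program of size \(2\). Programs of sizes \(S\) and \(S'\) for \(M\) and \(M'\) yield programs of size \(S+S'\) for \(M+M'\) and for \(M'M\), with respective triangular matrices
\[\begin{pmatrix}\Lambda&0\\0&\Lambda'\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}\Lambda&0\\A'B&\Lambda'\end{pmatrix}.\]
So a sum or product of a small number of feasible matrices is feasible, and a matrix of small dimensions is feasible if and only if its entries are. Call a polynomial in one or two variables feasible if it has small degree and feasible coefficients. Writing multiplication by a polynomial as a matrix, we see that a product of a small number of feasible polynomials is feasible. We will nest these rules only to a bounded depth.

\begin{lemma}\label{lem:feasible}
Let \(\rho_{aj}\) be \(1\) if \(a\) is the residue class of \(x_j\) modulo \(p(T)\), and \(0\) otherwise.
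\begin{enumerate}
\item The functions \(\rho_{aj}\) and the polynomials \(F_j\) are feasible. The sum \(\sum_a\psi_a(x_i)\rho_{aj}\) is \(1\) if \(i=j\), and \(0\) otherwise.
\item Let \(h\) be a product of at most \(k^2\) factors \(F_j-F_i\) with \(i\neq j\). Its term of lowest degree is \(\pm X^v\) for some \(v\). The polynomials \(h\) and \(\pm X^v\) are feasible, and so is the indicator function of each possible value of \(v\).
\item For \(h\) as in \textup{(ii)} and small \(D\), multiplication by \(h\) from \(\Z[X]_{\leq D}\) to \(\Z[X]_{\leq D+k^2r}\) has a feasible left inverse.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let \(p\) be one of our primes, and let \(m_c\) be the number of elements of \(T\) congruent to \(c\) modulo \(p\). The \(m_c\) are counts. Their elementary symmetric polynomials \(e_i\) are coefficients of products of factors \(1+m_cX\), so they are feasible. If \(T\) injects modulo \(p\), then exactly \(k\) of the \(m_c\) are non-zero, and these equal \(1\). Otherwise fewer than \(k\) are non-zero. Hence \(\iota_p=e_k(m_0,\dotsc,m_{p-1})\) is the indicator function of injectivity modulo \(p\). For the class \(a\) of \(c\) modulo \(p\) we likewise obtain
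\[\rho_{aj}=e_{j-1}(m_0,\dotsc,m_{c-1})\cdot m_c\cdot e_{k-j}(m_{c+1},\dotsc,m_{p-1})\cdot\prod_{p'<p}(1-\iota_{p'}),\]
where \(p'\) runs over primes. Thus \(\rho_{aj}\) is feasible. The class with \(\rho_{aj}=1\) meets \(T\) only in \(x_j\). This gives the last assertion of (i), as well as
\[\psi_b(x_j)=\sum_{a\in\mathcal{A}}\rho_{aj}\sum_{x\in T}\psi_a(x)\psi_b(x).\]
The inner sums are counts. So \(\psi_b(x_j)\) is feasible, and hence so are \(\phi_i(x_j)\) and \(F_j\).

(ii) A difference \(F_j-F_i=\sum_u\epsilon_uX^u\) is non-zero and has \(\epsilon_u\in\{-1,0,1\}\). Its term of lowest degree is the feasible polynomial \(\sum_u\epsilon_uX^u\prod_{w<u}(1-\epsilon_w^2)\). The lowest term of \(h\) is the product of the lowest terms of its factors. The squares of its coefficients are the required indicator functions.

(iii) Let \(\Theta\) send \(g\) to \(\pm\lfloor g/X^v\rfloor\bmod X^{D+1}\), with the sign from (ii). This map is feasible. Multiplication by \(h\) followed by \(\Theta\) is an endomorphism \(1-\eta\) of \(\Z[X]_{\leq D}\), where \(\eta\) is feasible and strictly triangular. Take \((1+\eta+\dotsb+\eta^D)\Theta\).
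\end{proof}

A \emph{gate} is an equation \(z'=\phi_i(T)z\) between two unknowns.

\begin{lemma}\label{lem:compile}
A system of feasible equations \(Mz=0\) can be replaced by a small number of public equations and gates.
\end{lemma}
\begin{proof}
Take a program of small size \(S\) for \(M\). Introduce vectors \(y,y_0,\dotsc,y_{r-1}\) of \(S\) new unknowns each, and impose
\[y_i=\phi_i(T)y\quad(0\leq i<r),\qquad y=Az+\Lambda_*y+\sum_i\Lambda_iy_i,\qquad By=0.\]
The first two groups contain as many equations as there are new unknowns, and they give \(y=(1-\Lambda)^{-1}Az\). The last group then reads \(Mz=0\).
\end{proof}

\section{Gates from interpolation}\label{sec:interpolation}

In this section we replace any number of gates by local equations and one fixed system of feasible equations. It is essential that the matrix \(J\) below does not depend on the number of gates.

\begin{proposition}\label{prop:interpolation}
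There is a feasible matrix \(J\) with the following property. For all \(L\geq0\) and \(K\geq(L+3k)r\), any system of \(L\) gates can be replaced by local equations of width \(K\) together with the equations \(J\tau=0\), where \(\tau\) is a list of distinct new unknowns. Moreover, \(\tau=0\) in every solution.
\end{proposition}
\begin{proof}
Let the gates be \(z'_l=\phi_{i_l}(T)z_l\) for \(0\leq l<L\), and put \(c=\sum_lz_lX^{lr}\). We compute modulo \(X^K\), using representatives of degree less than \(K\). The new unknowns are the coefficients of polynomials \(P_0,\dotsc,P_{k-1}\) of degree less than \(K\), and of polynomials \(\sigma_a\), for \(a\in\mathcal{A}\), of degree less than \(kr\). Put
\[P(Y)=cY^k+P_{k-1}Y^{k-1}+\dotsb+P_0.\]
The local equations are
\begin{align}
P(f_x)&\equiv\sum_{a\in\mathcal{A}}\psi_a(x)\sigma_a\pmod{X^K}&&(x\in T),\label{eq:private}\\
z'_l&=-[X^{lr+i_l}]P_{k-1}&&(0\leq l<L).\label{eq:public}
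\end{align}
Here \eqref{eq:private} consists of \(K\) private families, and \eqref{eq:public} is public.

To define the remaining equations, write \(P\) in Newton form,
\begin{equation}\label{eq:newton}
P(Y)\equiv c\prod_{i=1}^k(Y-F_i)+\sum_{j=1}^kQ_j\prod_{i<j}(Y-F_i)\pmod{X^K}.
\end{equation}
With \(P_k=c\) we have \(Q_j\equiv\sum_{i=j-1}^kP_i\,H_{i-j+1}(F_1,\dotsc,F_j)\), where \(H_e\) is the complete homogeneous symmetric polynomial of degree \(e\). Let \(\pm X^{v_j}\) be the lowest term of \(h_j=\prod_{i<j}(F_j-F_i)\), so that \(v_j\leq kr\). We impose
\begin{equation}\label{eq:correction}
\sigma_a=\sum_{j=1}^k\rho_{aj}\big\lfloor Q_j/X^{K-v_j}\big\rfloor\qquad(a\in\mathcal{A}).
\end{equation}

Let \(\tau\) list the coefficients of the \(\sigma_a\) and the coefficients of \(X^{K-1},\dotsc,X^{K-2kr}\) in \(P_0,\dotsc,P_{k-1}\). For \(e\leq k\), the polynomial \(H_e(F_1,\dotsc,F_j)\) has degree at most \(kr\). It is feasible, being the coefficient of \(Y^e\) in \(\prod_{i\leq j}\sum_{u=0}^kF_i^uY^u\). Since \(\deg c<Lr\leq K-3kr\), the top \(kr\) coefficients of \(Q_j\) are feasible linear forms in \(\tau\), and these forms do not depend on \(K\) or on the gates. By Lemma~\ref{lem:feasible}, the equations \eqref{eq:correction} therefore read \(J\tau=0\) for one fixed feasible matrix \(J\).

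The number of equations in \eqref{eq:private} and \eqref{eq:correction} equals the number of new unknowns, and \eqref{eq:public} has one equation for each gate. So the excess is unchanged.

Now consider a solution. By \eqref{eq:private}, \eqref{eq:correction} and Lemma~\ref{lem:feasible}(i), we have \(P(F_j)\equiv\lfloor Q_j/X^{K-v_j}\rfloor\) for all \(j\). Suppose that \(Q_i=0\) for all \(i<j\). Then \eqref{eq:newton} gives
\[h_jQ_j\equiv\big\lfloor Q_j/X^{K-v_j}\big\rfloor\pmod{X^K}.\]
The left side is divisible by \(X^{v_j}\), while the right side has degree less than \(v_j\). Hence both vanish modulo \(X^K\). The vanishing of the right side means that \(\deg Q_j<K-v_j\). Since \(h_j/X^{v_j}\) has constant term \(\pm1\), the vanishing of the left side means that \(X^{K-v_j}\) divides \(Q_j\). Thus \(Q_j=0\).

By induction \(P\equiv c\prod_i(Y-F_i)\). The right side has degree in \(X\) less than \((L+k)r\leq K-2kr\), and \eqref{eq:correction} gives \(\sigma_a=0\) for all \(a\). So \(\tau=0\), and all new unknowns vanish if \(c=0\). Finally,
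\[P_{k-1}=-c\sum_{j=1}^kF_j=-\sum_{l=0}^{L-1}\sum_{i=0}^{r-1}\phi_i(T)z_lX^{lr+i},\]
so \eqref{eq:public} says that the gates hold.
\end{proof}

\section{Guarded gates}\label{sec:guards}

In Proposition~\ref{prop:interpolation}, the gates are known to hold only after the feasible equations have been verified. In this section we construct a replacement of a gate in which the local equations alone imply the gate, and the feasible equations serve only to determine the new unknowns. Its cost is small, but it has to be paid for each gate separately.

We need a local matrix whose rows satisfy exactly one relation, in an explicit way.

\begin{lemma}\label{lem:guard}
There are a local matrix \((W\mid e\mid b_0\mid\dotsb\mid b_{r-1})\) of small dimensions, in which \(e\) and the \(b_i\) are single columns, a feasible row vector \(s\) and a feasible matrix \(R\) such that, for all \(T\),
\[sW=0,\qquad se=1,\qquad sb_i=\phi_i(T),\qquad WR=1-es.\]
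\end{lemma}
\begin{proof}
Put \(v_x=(1,f_x,\dotsc,f_x^{k-1})\), and let \(V\) be the Vandermonde matrix with rows \(v_{x_1},\dotsc,v_{x_k}\). Let \(d=k^2r\) and write
\[\Delta=\det V=\prod_{i<j}(F_j-F_i)=\sum_{j=0}^d\Delta_jX^j.\]
By Lagrange interpolation, the \(j\)-th column of the adjugate \(\adj V\) lists the coefficients in \(Y\) of \(\Delta\prod_{i\neq j}(Y-F_i)/(F_j-F_i)\). The denominators cancel against factors of \(\Delta\), so the entries of \(\adj V\) are feasible polynomials. Their degrees are at most \(d\).

Let \(\sum_i\gamma_iX^i\) be the lowest term of \(\Delta\). By Lemma~\ref{lem:feasible}(ii), the \(\gamma_i\) and \(\Delta_j\) are feasible and \(\sum_i\gamma_i\Delta_i=1\). Choose a program \(B(1-\Lambda)^{-1}A\) of small size \(S\) for the column vector of all \(\gamma_i\) and all \(\gamma_i\Delta_j\). Put \(g=(1-\Lambda)^{-1}A\in\Z^S\). Then \(B\) has rows \(B_i\) and \(B_{ij}\) with
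\[B_ig=\gamma_i,\qquad B_{ij}g=\gamma_i\Delta_j\qquad(0\leq i,j\leq d).\]

\emph{The matrix.} We describe its columns as linear forms in a row vector \(\xi\), which has one coordinate for each row. The coordinates at the public rows are the coefficients of
\[q\in\Z[X]_{\leq d}\qquad\text{and}\qquad\q=(q_l)_{l=1}^S\in(\Z[X]_{\leq d})^S.\]
The coordinates at the rows belonging to \(x\in T\) are the coefficients of column vectors \(u_{x,1},\dotsc,u_{x,S}\in(\Z[X]_{\leq d})^k\). Locality means that in each form the coefficient of a public coordinate is constant, and the coefficient of a coordinate belonging to \(x\) depends only on \(x\).

Put \(\q_x=(v_xu_{x,l})_{l=1}^S\). The columns of \(W\) are all the scalar forms that make up
\begin{align}
E_l&=\sum_{x\in T}u_{x,l}v_x-q_l\cdot1_k&&(1\leq l\leq S),\label{eq:copy}\\
E'&=\q-Aq-\Lambda_*\q-\sum_{i=0}^{r-1}\Lambda_i\sum_{x\in T}\phi_i(x)\q_x,\label{eq:run}\\
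E''_j&=[X^j]q-\sum_{i=0}^d[X^i]B_{ij}\q&&(0\leq j\leq d),\label{eq:close}
\end{align}
where \(1_k\) is the identity matrix. The other columns are given by
\[\xi e=\sum_{j=0}^d[X^j]B_j\q,\qquad\xi b_i=\sum_{x\in T}\phi_i(x)\sum_{j=0}^d[X^j]B_j\q_x.\]
This matrix is local and has small dimensions. Let \(U_l\) be the matrix with columns \(u_{x_1,l},\dotsc,u_{x_k,l}\). Then \(E_l=U_lV-q_l1_k\), and the \(l\)-th entry of \(\q_{x_j}\) is the \(j\)-th diagonal entry of \(VU_l\).

\emph{The vector \(s\).} Let \(s\) be the feasible vector with
\[q=\Delta,\qquad\q=g\Delta,\qquad U_l=g_l\adj V.\]
At \(\xi=s\) we have \(E_l=0\), and \(\q_x=g\Delta\) for all \(x\in T\). Hence \(E'=((1-\Lambda)g-A)\Delta=0\) and \(E''_j=\Delta_j-\sum_i\gamma_i\Delta_j\Delta_i=0\). So \(sW=0\). Also \(se=\sum_j\gamma_j\Delta_j=1\), and likewise \(sb_i=\phi_i(T)\).

\emph{The matrix \(R\).} For expressions linear in \(\xi\), write \(\alpha\sim\beta\) if the coordinates of \(\alpha-\beta\) are obtained from \(\xi W\) by applying a feasible matrix. This relation is preserved by feasible linear maps. In particular, Lemma~\ref{lem:feasible}(iii) allows us to cancel a factor \(\Delta\). We must show that \(\xi\sim(\xi e)s\).

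From
\[VE_l\adj V=\Delta\,(VU_l-q_l1_k)\]
we get \(VU_l\sim q_l1_k\), and thus \(\q_{x_j}\sim\q\) for all \(j\). Since the \(\phi_i(x_j)\) are feasible, \eqref{eq:run} gives \((1-\Lambda)\q\sim Aq\), and hence \(\q\sim gq\). It follows that \(\xi e\sim\sum_i\gamma_i[X^i]q\). Now \eqref{eq:close} gives
\[[X^j]q\sim\Delta_j\sum_i\gamma_i[X^i]q\sim\Delta_j\cdot\xi e.\]
So \(q\sim(\xi e)\Delta\) and \(\q\sim(\xi e)g\Delta\). Finally, \(E_l\adj V=\Delta U_l-q_l\adj V\) shows that \(\Delta U_l\sim\Delta(\xi e)g_l\adj V\), and we cancel \(\Delta\). Thus \(\xi-(\xi e)s=\xi WR\) for all \(\xi\), with \(R\) feasible.
\end{proof}

\begin{proposition}\label{prop:guard}
A gate can be replaced by a small number of local equations and feasible equations, in such a way that every solution of the local equations alone satisfies the gate.
\end{proposition}
\begin{proof}
Let the gate be \(z'=\phi_i(T)z\). Introduce a column vector \(w\) with one new unknown for each column of \(W\), and a column vector \(y\) with one for each row. Impose the local equations
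\[Ww=b_iz-ez'\]
and the feasible equations
\[w=Ry,\qquad sy=0.\]
The number of equations is one more than the number of new unknowns, so the excess is unchanged. Multiplying the local equations on the left by \(s\) gives \(0=\phi_i(T)z-z'\). In a solution with \(z=z'=0\) we have \(0=WRy=y-esy=y\), and hence also \(w=0\).
\end{proof}

\section{MDS codes from gates}\label{sec:codes}

We now let each of the two constructions take care of the feasible equations of the other.

\begin{theorem}\label{thm:main}
There is an absolute constant \(C\) such that for all \(2\leq k\leq N\) and all integers \(n\geq(k\log_2N)^C\) there exists an MDS code over \(\Z\) of length \(N\), dimension \(k\) and block size \(n\). Each map \(A_x\) can be computed from \(N,k,n,x\) deterministically in time polynomial in \(n\).
\end{theorem}
\begin{proof}
Let \(J\) be the matrix of Proposition~\ref{prop:interpolation}, say with \(a\) rows and \(b\) columns. Start with the system \(\mathcal{S}_0\) given by \(J\tau=0\), where \(\tau\) is a list of \(b\) unknowns. It has excess \(a-b\).

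Replace \(\mathcal{S}_0\) by public equations and a small number of gates, using Lemma~\ref{lem:compile}. Then replace each gate as in Proposition~\ref{prop:guard}. The result consists of local equations \(\mathcal{E}\), of some small width \(n_0\), and of feasible equations. Every solution of \(\mathcal{E}\) alone satisfies the gates that we replaced, and therefore satisfies \(J\tau=0\). Apply Lemma~\ref{lem:compile} once more, to the feasible equations. We obtain a system \(\mathcal{S}_1\) that replaces \(\mathcal{S}_0\) and consists of \(\mathcal{E}\), further public equations, and a small number \(L\) of gates.

Let \(K\geq(L+3k)r\) be any integer, and replace these \(L\) gates as in Proposition~\ref{prop:interpolation}. This gives a system \(\mathcal{S}_2\) that replaces \(\mathcal{S}_0\). It consists of local equations of width \(n_0+K\), which include \(\mathcal{E}\), and of the equations \(J\tau'=0\) for a new list \(\tau'\) of \(b\) unknowns. The matrix \(J\) is the one we started with, since it does not depend on \(L\) or \(K\).

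Form \(\mathcal{S}\) from \(\mathcal{S}_2\) by deleting the equations \(J\tau'=0\) and identifying the unknowns \(\tau'\) with the unknowns \(\tau\). Then \(\mathcal{S}\) is local of width \(n_0+K\). We removed \(a\) equations and \(b\) unknowns from a system of excess \(a-b\), so \(\mathcal{S}\) has excess \(0\).

Consider a solution of \(\mathcal{S}\). It satisfies \(\mathcal{E}\), so \(J\tau=0\). Setting \(\tau'=\tau\), we thus obtain a solution of \(\mathcal{S}_2\). By the last assertion of Proposition~\ref{prop:interpolation} we have \(\tau'=0\), and so \(\tau=0\). As \(\mathcal{S}_2\) replaces \(\mathcal{S}_0\), the entire solution is zero.

Lemma~\ref{lem:system} now gives a code of block size \(n=n_0+K\). This covers every \(n\geq n_0+(L+3k)r\), and this bound is small.

All programs above were built explicitly, and their constants have small bit length. So the public equations of \(\mathcal{S}\) and the forms belonging to a given \(x\) can be written down in time polynomial in \(n\). A basis of the lattice in Lemma~\ref{lem:system} is obtained from the public equations in polynomial time by computing a Hermite normal form.
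\end{proof}

\begin{remark}
View a code as a sublattice of \((\Z^n)^N\). The MDS property says that the blocks outside any \(T\) map isomorphically onto the quotient by this sublattice. Hence its orthogonal complement is an MDS code of dimension \(N-k\). For \(2\leq k\leq N-2\), codes therefore exist for all \(n\geq(\min\{k,N-k\}\log_2N)^C\).
\end{remark}

\section{Exceptional cliques in \(\Hom(\Z^m,\Z^n)\)}\label{sec:hom}

The primitive sets of \cite{CFS05} are subsets of an order whose product of differences is divisible by no rational prime. In this section we arrange much more, at the same rank: multiplication by this product has corank at most one modulo every prime.

\begin{proposition}\label{prop:cyclic}
Let \(n\geq2\) and \(2\leq N\leq2^n\). There are an order \(\mathcal{O}\) of rank \(n\) and elements \(\alpha_1,\dotsc,\alpha_N\in\mathcal{O}\) such that the differences \(\alpha_j-\alpha_i\) with \(i<j\) have pairwise coprime norms, and such that their product \(\delta\) has a finite cyclic quotient group \(\mathcal{O}/\delta\mathcal{O}\). They can be computed deterministically in time polynomial in \(n\) and \(N\).
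\end{proposition}
\begin{proof}
Put \(D=n\binom{N}{2}\), so that \(D\geq N\), and let \(Q\) be the product of the primes \(p\leq D\). By the Chinese remainder theorem there is a monic \(f\in\Z[X]\) of degree \(n\) that is irreducible modulo each of them. Let \(\mathcal{O}=\Z[\theta]\) with \(f(\theta)=0\). Choose distinct combinations \(\beta_1,\dotsc,\beta_N\) of \(1,\theta,\dotsc,\theta^{n-1}\) with coefficients in \(\{0,1\}\). We will take
\[\alpha_i=\beta_i+Q(y^i\theta+iz)\]
for suitable integers \(y\) and \(z\). For \(p\leq D\) the \(\alpha_i\) are distinct in the field \(\mathcal{O}/p\mathcal{O}\), so \(p\) does not divide the norm of \(\delta\).

For fixed \(y\), this norm is the value at \(z\) of a polynomial \(\chi\in\Z[Z]\) of degree \(D\). Its leading coefficient \(\prod_{i<j}(Q(j-i))^n\) has no prime factor greater than \(D\). Its roots are
\[-\frac{\sigma(\beta_j-\beta_i)}{Q(j-i)}-\frac{\sigma(\theta)}{j-i}\,(y^j-y^i),\]
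where \(1\leq i<j\leq N\) and \(\sigma\) runs over the complex embeddings of \(\mathcal{O}\). These are distinct as polynomials in \(y\), because their non-constant terms determine \(i\), \(j\) and \(\sigma\). We can therefore fix an integer \(0\leq y\leq ND^2\) for which \(\chi\) is separable.

Let \(E\) be the largest divisor of \(\Res(\chi,\chi')\neq0\) that is coprime to \(Q\). A prime \(p\mid E\) exceeds \(D\), and \(\chi\) has degree \(D\) modulo \(p\). So one of \(\chi(0),\dotsc,\chi(D)\) is not divisible by \(p\). For \(a=0,\dotsc,D\) in turn, let \(E_a\) be the largest divisor of \(E/(E_0\dotsm E_{a-1})\) coprime to \(\chi(a)\). The \(E_a\) are pairwise coprime and have product \(E\). Choose \(0\leq z<E\) with \(z\equiv a\pmod{E_a}\) for all \(a\). Then \(\chi(z)\) is coprime to \(QE\), and in particular it is non-zero.

Let \(p\) be a prime dividing \(\chi(z)\). It does not divide \(\Res(\chi,\chi')\), so \(z\) is a simple root of \(\chi\) modulo \(p\). Hence \(p\) divides the norm of only one difference. Moreover, \(\chi\) is the determinant of a matrix over \(\Z[Z]\) whose value at \(z\) represents multiplication by \(\delta\). If a square matrix over \(\F_p[Z]\) has corank \(c\) at \(z\), then its determinant is divisible by \((Z-z)^c\). So \(\mathcal{O}/(\delta,p)\) has dimension at most one over \(\F_p\). As this holds for each prime dividing its order, the group \(\mathcal{O}/\delta\mathcal{O}\) is cyclic.

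All integers involved have polynomially many digits. The irreducible polynomials modulo \(p\leq D\) can be found by Shoup's algorithm \cite{Sho90}, which takes time polynomial in \(n\) and \(p\). The numbers \(E\) and \(E_a\) are obtained by repeatedly taking greatest common divisors.
\end{proof}

In this situation the Smith normal form of multiplication by \(\delta\) has at least \(n-1\) diagonal entries equal to \(1\). So for each \(0<m<n\) there are \(\Z\)-linear maps \(\iota\colon\Z^m\to\mathcal{O}\) and \(\pi\colon\mathcal{O}\to\Z^m\) with
\begin{equation}\label{eq:split}
\pi(\delta\cdot\iota(s))=s\qquad\text{for all }s\in\Z^m.
\end{equation}

\begin{theorem}\label{thm:hom}
For all \(0<m<n\), the largest exceptional clique in \(\Hom(\Z^m,\Z^n)\) has exactly \(2^n\) elements.
\end{theorem}
\begin{proof}
The first columns of the elements of a clique are distinct modulo \(2\), so there are at most \(2^n\) of them. Conversely, apply Proposition~\ref{prop:cyclic} with \(N=2^n\) and consider the maps \(s\mapsto\alpha_i\cdot\iota(s)\). For \(i\neq j\) we have \(\delta/(\alpha_j-\alpha_i)\in\mathcal{O}\). By \eqref{eq:split}, multiplication by this element followed by \(\pi\) is a left inverse of the difference of the \(j\)-th and \(i\)-th maps.
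\end{proof}

\section{Packed black-box secret sharing}\label{sec:crypto}

We conclude with the question that motivated both constructions.

\begin{definition}
A \emph{\(t\)-threshold black-box scheme} for \(N\) players, with secret size \(m\) and share size \(n\), consists of maps \(D_1,\dotsc,D_N\in\Hom(\Z^m\oplus\Z^e,\Z^n)\) for some \(e\geq0\). Over a finite abelian group \(G\), the shares of a secret \(s\in G^m\) are the vectors \(D_i(s,u)\), with \(u\in G^e\) uniformly random. For every \(G\), the joint distribution of any \(t\) shares must be independent of \(s\). From any \(t+1\) shares, \(s\) must be recoverable by an integer matrix that does not depend on \(G\). We write \(\nu(N,t,m)\) for the least possible \(n\).
\end{definition}

\begin{theorem}\label{thm:sharing}
There is an absolute constant \(C'\) such that the following holds for all \(1\leq t<N\) and \(m\geq1\), with \(\mu=\max\{m+1,\lceil\log_2N\rceil\}\).
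\begin{enumerate}
\item If \(m\geq(2t\log_2N)^{C'}\), then \(\nu(N,t,m)=m\).
\item We have \(\nu(N,t,m)\leq\mu\), and if \(t\leq N-2\), then \(\nu(N,t,m)\geq\mu-1\).
\item If \(m<\lceil\log_2N\rceil\), then \(\nu(N,1,m)=\lceil\log_2N\rceil\).
\end{enumerate}
\end{theorem}
\begin{proof}
We first give the schemes. For (i), take \(C'=2C\). Theorem~\ref{thm:main} provides a code \(A_1,\dotsc,A_{N+1}\) of dimension \(t+1\) and block size \(m\). Choose coordinates in which \(A_{N+1}\) is the projection \(\Z^m\oplus\Z^{tm}\to\Z^m\), and put \(D_i=A_i\). By the MDS property, any \(t+1\) shares determine \((s,u)\) through an integer matrix. For fixed \(s\), the map from \(u\) to any \(t\) shares is a bijection, so these shares are uniformly distributed.

For (ii) and (iii), apply Proposition~\ref{prop:cyclic} with \(n=\mu\), and take \(\iota\) and \(\pi\) as in \eqref{eq:split}. Following \cite{CFS05}, we place the secret in the leading coefficient. Player \(i\) receives \(P(\alpha_i)\in\mathcal{O}\otimes G\cong G^n\), where
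\[P(Y)=\iota(s)Y^t+u_{t-1}Y^{t-1}+\dotsb+u_0\]
and the \(u_j\) are independent and uniform in \(\mathcal{O}\otimes G\). If \(\#T=t\), then adding \(\iota(s')\prod_{i\in T}(Y-\alpha_i)\) is a bijection from the polynomials for \(s\) to those for \(s+s'\), and it preserves the shares of \(T\). If \(\#T=t+1\), then Lagrange interpolation gives
\[\sum_{i\in T}\frac{\delta}{\prod_{j\in T\setminus\{i\}}(\alpha_i-\alpha_j)}\,P(\alpha_i)=\delta\cdot\iota(s).\]
The coefficients lie in \(\mathcal{O}\), and applying \(\pi\) recovers \(s\).

The lower bounds are known \cite{KW93,CF02}, and we recall the argument. Take \(G=\F_2\). Given \(t\) shares every secret is possible, and one more share determines it, so \(n\geq m\). This completes (i).

Next restrict to secrets \((s,0,\dotsc,0)\) with \(s\in\F_2\). The vectors formed by \(s\) and a corresponding list of shares make up a linear code in \(\F_2\oplus(\F_2^n)^N\). This code has a word with \(s=1\) that vanishes on \(T\) if and only if \(\#T\leq t\). Consider the affine space of words with \(s=1\) that vanish on a fixed set of \(t-1\) players. The share of each other player vanishes on a non-empty affine subspace of codimension at most \(n\), and these subspaces are disjoint. Hence \(2^n\geq N-t+1\), which completes (iii).

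The dual code has a word with first coordinate \(1\) that vanishes on \(T\) if and only if the players outside \(T\) can recover \(s\), that is, if and only if \(\#T\leq N-t-1\). For \(t\leq N-2\) the same argument therefore gives \(2^n\geq t+2\). Adding the two inequalities gives \(2^{n+1}>N\). Together with \(n\geq m\), this shows that \(n\geq\mu-1\).
\end{proof}

\begin{remark}
The scheme in (ii) can also carry an arbitrary leading coefficient in \(\mathcal{O}\otimes G\cong G^n\), if \(t+2\) players take part in the reconstruction. Each \(t+1\) of them recover this coefficient multiplied by their Vandermonde determinant. These determinants generate the unit ideal of \(\mathcal{O}\), because a maximal ideal contains at most one of the differences, and we may leave out one of the two players involved. So for \(n\geq2\) and \(N\leq2^n\) there are schemes with shares as long as the secret, privacy for \(t\) players, and reconstruction by \(t+2\).
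\end{remark}

\end{document}
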